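\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\def\pa{\partial}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\K{\mathcal K}
\def\RE{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Nonlinear diffusion with a stationary level surface\\ on a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $u_t=\Delta\phi(u)$ in a domain $\Om$ of a complete real analytic Riemannian manifold, with initial value $0$ and boundary value $1$. Suppose that $\phi$ is analytic, $\phi'>0$ and $\phi''(0)\ne0$. We prove that, if the boundary of a single subdomain is a level surface of $u$ at all times, then $\pa\Om$ is isoparametric. No compactness, symmetry or curvature bound is assumed. The bounded domains with such a surface are exactly the isoparametric tubes, and in Euclidean and hyperbolic spaces of every dimension we list all such domains, bounded or not. The proof isolates the exponentially small second harmonic that the nonlinearity creates at short times.
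\end{abstract}

\section{Introduction}
\subsection{Background}

Let $\Om$ be a domain and let $u=u(x,t)$ solve
\begin{equation}\label{problem}
u_t=\Delta\phi(u)\ \text{ in }\Om\times(0,\infty),\qquad u=1\ \text{ on }\pa\Om\times(0,\infty),\qquad u=0\ \text{ on }\Om\times\{0\}.
\end{equation}
The boundary of an open set $D$ with $\overline D\subset\Om$ is a \emph{stationary level surface} if, for some function $a$,
\begin{equation}\label{stat}
u(x,t)=a(t),\qquad (x,t)\in\pa D\times(0,\infty).
\end{equation}
Magnanini and Sakaguchi \cite{MS1} proved that balls are the only bounded Euclidean domains in which the heat equation has such a surface. They later obtained a nonlinear version.

\begin{theoremA}[\cite{MS2}]
Let $\phi\in C^2(\RE)$, with $\phi(0)=0$ and $\phi'$ between two positive constants. Let $\Om\subset\RE^N$ have bounded $C^2$ boundary. If \eqref{stat} holds for a $C^2$ domain $D$, then $\pa\Om$ is a sphere.
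\end{theoremA}

The proof has two ingredients. An extension of Varadhan's formula \cite{Va} shows that $\pa D$ is parallel to $\pa\Om$, and the method of moving planes then gives the symmetry. The second ingredient needs a compact boundary and a large supply of reflections. In \cite{MS2} it is also applied to the heat equation in hyperbolic space and in a hemisphere.

Without compactness or reflections other examples appear, such as hyperplanes, round cylinders, and Clifford tori in the sphere. All of them are \emph{isoparametric}: the nearby parallel hypersurfaces have constant mean curvature. The problem of classifying all domains with a stationary surface was raised for the heat equation in \cite{MPrS}. For unbounded boundaries, the Cauchy problem for the heat equation in $\RE^3$ is settled in \cite{MPeS}. For nonlinear diffusion, hyperplanes are characterized within certain classes of entire graphs in \cite{MS3,Sa1}. Recent work treats non-constant boundary values \cite{BMM} and the case in which the initial interface itself is stationary \cite{Sa2}.

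On Riemannian manifolds, the closest result that we know concerns a different condition. Savo \cite{Sv1,Sv2} proved that a compact analytic domain has constant heat flux through its boundary at each time if and only if it is an isoparametric tube. There both Cauchy data are constant on one hypersurface, and the short-time expansion of the flux determines the normal derivatives of the mean curvature one after another. Condition \eqref{stat} gives no information on any flux. Moreover, the short-time expansion of $u$ on $\pa D$ mixes the geometry of all the parallel hypersurfaces between $\pa D$ and $\pa\Om$.

\subsection{Main results}

Let $M$ be a complete connected real analytic Riemannian manifold of dimension $N\ge2$. Let $\Om\subset M$ be a domain with nonempty boundary of class $C^2$, and put $d(x)=\dist(x,\pa\Om)$. We assume that
\begin{equation}\label{phi}
\phi\text{ is real analytic near }[0,1],\qquad \phi(0)=0,\qquad \phi'>0\text{ on }[0,1],\qquad \phi''(0)\ne0 .
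\end{equation}
After an affine change of the unknown, this covers every porous medium and fast diffusion equation $v_t=\Delta v^m$, $0<m\ne1$, with distinct positive constants as initial and boundary values.

If $\Om$ is unbounded, $u$ is the minimal nonnegative solution of \eqref{problem}. It is the increasing limit of the solutions in $\Om\cap M_j$ that vanish on $\pa M_j$, where the bounded sets $M_j$ exhaust $M$. In $\RE^N$ and $\mathbb H^N$ it is the only bounded solution. In \eqref{stat}, $D$ is always a nonempty open set of class $C^2$.

\begin{theorem}\label{th:main}
Assume \eqref{phi} and \eqref{stat}. Then $D=\{x\in\Om: d(x)>R\}$ for some $R>0$, and for each $r\in[0,R]$ the set $\{x\in\overline\Om:d(x)=r\}$ is an analytic hypersurface with constant mean curvature. In particular, $\pa\Om$ is isoparametric.
\end{theorem}

Call a bounded domain an \emph{isoparametric tube} if, with $r^*=\max_\Om d$, the inward normal exponential map is a diffeomorphism from $[0,r^*)\times\pa\Om$ onto $\{x\in\overline\Om:d(x)<r^*\}$ and each of the resulting parallel hypersurfaces has constant mean curvature.

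\begin{theorem}\label{th:tube}
Assume \eqref{phi} and let $\Om$ be bounded. The following are equivalent:
{\rm(i)} $u$ has a stationary level surface;
{\rm(ii)} $\Om$ is an isoparametric tube;
{\rm(iii)} $u$ is a function of $d(x)$ and $t$.
\end{theorem}

\begin{theorem}\label{th:forms}
Assume \eqref{phi}. Then $u$ has a stationary level surface if and only if:
\begin{itemize}
\item[\rm(a)] for $M=\RE^N$: $\Om$ is a half-space, a slab, or one side of a round cylinder $\mathbb S^{k-1}\times\RE^{N-k}$, $2\le k\le N$;
\item[\rm(b)] for $M=\mathbb H^N$: $\Om$ is a tube around a totally geodesic hypersurface, or one side of a complete connected hypersurface with constant principal curvatures;
\item[\rm(c)] for $M=\mathbb S^N$ and $\pa\Om$ connected: $\pa\Om$ has constant principal curvatures.
\end{itemize}
\end{theorem}

Our hypothesis on $\phi$ is stronger than that of Theorem A, and we use all of it. We make no claim when $\phi''(0)=0$, which includes the heat equation, when $\phi$ is not analytic, or for the Cauchy problem.

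The proof starts from the formal expansion
\[
\phi(u)\sim t^{1/2}e^{-d^2/4t}A(x,t)+t\,e^{-2d^2/4t}B(x,t)+\cdots,
\]
where $A$ and $B$ are power series in $t$. We call these two terms the first and the second \emph{harmonic}. The second is produced locally by the quadratic part of $\phi$. If $A$ and $B$ are both constant on $\pa D$, an induction in the spirit of \cite{Sv1} gives Theorem \ref{th:main}.

The difficulty is to show that $B$ is constant. The second harmonic is exponentially smaller than every term of the series $A$, which diverges in general, and other parts of $\pa\Om$ may contribute larger terms. We overcome this in three steps. First, we continue the boundary layer to complex times close to the imaginary axis. Second, we use this continuation to write $\phi(u)$ as the transform of a wave $V(x,\theta)$, in which the two harmonics become singularities on the separate fronts $\theta=d$ and $\theta=\sqrt2\,d$. Third, we show that waves from other parts of $\pa\Om$ cannot cancel the second singularity.

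Several tools are borrowed: the transform from waves to heat flow \cite{Ka}, exterior complex scaling \cite{Si}, Angenent's parameter trick \cite{An}, Davies' exponential weights \cite{Da}, and Zerner's continuation across noncharacteristic surfaces \cite{Ze}. The idea that a nonlinearity creates new singularities which reveal the geometry is familiar from inverse problems for wave equations \cite{KLU}.

Section \ref{sec:rig} derives Theorems \ref{th:main} and \ref{th:tube} from the constancy of $A$ and $B$ (Theorem \ref{th:key}). That result is proved in Sections \ref{sec:complex} and \ref{sec:wave}. Section \ref{sec:forms} treats the space forms, and the Appendix constructs the boundary layer expansion.

\section{Rigidity results}\label{sec:rig}

Rescale time so that $\phi'(0)=1$. Put $S=\pa\Om$, $\Gamma=\pa D$, $w=\phi(u)$ and $\psi=\phi^{-1}$. Then
\begin{equation}\label{weq}
\pa_t\psi(w)=\Delta w,\qquad \psi(w)=w-\alpha w^2+O(w^3),\qquad \alpha=\tfrac12\phi''(0)\ne0 .
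\end{equation}
For $t>0$, $w$ is real analytic in $x\in\Om$ \cite{Fr}. Let $\gamma_y$ be the unit speed geodesic that enters $\Om$ normally at $y\in S$.

We compare solutions through their time integrals. If $w'$ is another function with zero initial values, then $U=\int_0^t(w-w')$ satisfies
\begin{equation}\label{Ueq}
cU_t-\Delta U=-\int_0^t\big(\pa_t\psi(w')-\Delta w'\big),\qquad c=\frac{\psi(w)-\psi(w')}{w-w'} .
\end{equation}
In all our applications $c_1\le c\le c_2$, with positive constants $c_1\le1\le c_2$ that depend only on $\phi$, and $c\to1$ as $t\to0$, locally uniformly away from $S$. Given a function $\beta(x)$, we write $f\preceq\beta$ if, for every $\eta>0$,
\[
|f(x,t)|\le C_\eta\exp\{-(\beta(x)-\eta)_+^2/4t\}\quad\text{for small }t>0,
\]
locally uniformly in $x$.

\begin{lemma}\label{le:comp}
Let $E\subset\Om$ be bounded and open, and let $c$ be as above. Let $\beta$ be $1$-Lipschitz, and $\sqrt{c_1}$-Lipschitz near $\overline E\cap S$. Suppose that $U$ is continuous on $\overline E\times[0,t_0]$, $U(\cdot,0)=0$, $cU_t-\Delta U\preceq\beta$ on $\overline E$, and $U\preceq\beta$ on $\pa E$. Then $U\preceq\beta$ on $\overline E$.
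\end{lemma}

\begin{proof}
By smoothing a multiple of $\beta$, choose a smooth $\rho$ with $\beta-3\eta\le\rho\le\beta-\eta$ on $\overline E$ and $c-|\nabla\rho|^2\ge\eta'>0$ for small $t$. The function $b=e^{-\rho^2/4t}$ satisfies
\begin{equation}\label{barrier}
cb_t-\Delta b=b\Big[(c-|\nabla\rho|^2)\frac{\rho^2}{4t^2}+\frac{|\nabla\rho|^2+\rho\Delta\rho}{2t}\Big]\ge-Cb .
\end{equation}
For large $C'$, the maximum principle in $E\cap\{\rho>0\}$ gives $|U|\le C'e^{C't}b$.
\end{proof}

\begin{lemma}\label{le:collar}
Assume \eqref{stat}. Then $D=\{x\in\Om:d(x)>R\}$ for some $R>0$, the hypersurfaces $S$ and $\Gamma$ are analytic, and $(r,y)\mapsto\gamma_y(r)$ is an analytic diffeomorphism from $[0,R]\times S$ onto $\overline\Om\setminus D$, with $r=d$.
\end{lemma}

\begin{proof}
Let $U=\int_0^tw$. We first prove the following form of Varadhan's formula:
\begin{equation}\label{varadhan}
\lim_{t\to0}4t\log U(x,t)=-d(x)^2,\qquad x\in\Om .
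\end{equation}
Lemma \ref{le:comp} in the ball $B(x,d(x)-\eta)$ gives the upper bound, and also $U\preceq d$. For the lower bound, take Fermi coordinates $(s,y)$ along a shortest geodesic from $S$, where $s=0$, to $x$. Choose a smooth $F>0$ on $[-\eta,d(x)+\eta]$ with $F'\ge1+\eta$, with $F'\ge2\sqrt{c_2}$ for $s\le\eta$, and with $F(d(x))\le d(x)+C\eta$. Put $F_*=\max F$ and $\rho=F(s)+F_*|y|^2/\delta^2$ on the tube $|y|<\delta$. For small $\delta$ and $t$, $|\nabla\rho|^2-c$ has a positive lower bound in the part of the tube inside $\Om$. By the identity in \eqref{barrier}, $e^{-\rho^2/4t}-e^{-F_*^2/4t}$ is a subsolution there for small $t$, and it is below $U$ on the parabolic boundary. This proves \eqref{varadhan}.

Hence $d$ equals a constant $R$ on $\Gamma$. A shortest geodesic to $S$ from a point with $d<R$ cannot cross $\Gamma$, so $d\ge R$ in $D$. A shortest geodesic from $x\in\Gamma$ to $S$ is normal to both hypersurfaces and leaves $D$, so it is unique. Its endpoint $\pi(x)$ is a $C^1$ function of $x$, with the $C^1$ left inverse $y\mapsto\gamma_y(R)$. Thus $\pi$ is a proper injective local diffeomorphism, and its image $S'$ is a union of components of $S$. The geodesics $\gamma_y$, $y\in S'$, minimize the distance to $S$ up to the time $R$, which is not focal. So they foliate a collar. The union of this collar and $D$ is open and closed in $\overline\Om$. Therefore $S'=S$ and $D=\{d>R\}$.

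Let $a$ attain its maximum over $[0,1]$ at $t_0>0$. The maximum principle, applied to the exhaustion that defines $u$, gives $u\le a(t_0)$ in $D\times[0,t_0]$. By Hopf's lemma, $\nabla u(\cdot,t_0)\ne0$ on $\Gamma$. Hence $\Gamma$ is analytic, and so is $S=\pi(\Gamma)$.
\end{proof}

In the collar we write
\[
\Delta=\pa_r^2+h(r,y)\,\pa_r+T(r),
\]
where $T(r)$ is the Laplacian of $\{d=r\}$ and $h=\Delta d$ is, up to a constant factor, its mean curvature. Given formal series $A=\sum_{j\ge0} a_j(r,y)t^j$ and $B=\sum_{j\ge0} b_j(r,y)t^j$, put
\[
w_1=t^{1/2}e^{-r^2/4t}A,\qquad w_2=t\,e^{-r^2/2t}B .
\]
The formal equations $(\pa_t-\Delta)w_1=0$ and $(\pa_t-\Delta)w_2=\alpha\pa_t(w_1^2)$ read
\begin{gather}
tA_t+rA_r+\big(1+\tfrac12rh\big)A=t\Delta A,\label{Aeq}\\
\big[\tfrac12r^2+t+t^2\pa_t-(t\pa_r-r)^2-th\,(t\pa_r-r)-t^2T\big]B=\alpha\big[\tfrac12r^2+t+t^2\pa_t\big]A^2 .\label{Beq}
\end{gather}
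Equation \eqref{Beq} determines $B$ from $A$ recursively, and $b_0=-\alpha a_0^2$. The next result is the core of the paper.

\begin{theorem}\label{th:key}
Assume \eqref{phi} and \eqref{stat}. There are series $A$, $B$ with analytic coefficients on $(0,R]\times S$ that satisfy \eqref{Aeq} and \eqref{Beq}, such that $a_0>0$ and all the functions $a_j(R,\cdot)$ and $b_j(R,\cdot)$ are constant on $S$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $\rho=r-R$. Write $h=\sum h_m(y)\rho^m$, and expand $A=\sum A_n$ and $B=\sum B_n$ in homogeneous polynomials of degree $n$ in $(\rho,t)$. We write $f\equiv g$ if the coefficients of $f-g$ do not depend on $y\in S$. By Theorem \ref{th:key}, $A_n\equiv B_n\equiv0$ at $\rho=0$. We prove by induction on $m$ that
\[
h_i\equiv0\ \text{ for }i<m,\qquad A_n\equiv B_n\equiv0\ \text{ for }n\le m .
\]
This is true for $m=0$. Assume it for $m$. Let $X=(t/R)\pa_\rho$, which is nilpotent on each polynomial, and $q(X)=(1-X)^2-\frac12$. Since $T$ annihilates constants, the terms of degree $m$ in \eqref{Aeq} and of degree $m+1$ in \eqref{Beq} give
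\begin{equation}\label{ind}
(1-X)\pa_\rho A_{m+1}\equiv-\tfrac12A_0h_m\rho^m,\qquad
q(X)B_{m+1}\equiv-\alpha A_0\Big(A_{m+1}+\frac tRA_0h_m\rho^m\Big).
\end{equation}
Apply $q^{-1}$ to the second relation and set $\rho=0$. For the term $A_{m+1}$, use the identity $q^{-1}=2+2(2-X)q^{-1}X$ and the first relation. We obtain
\[
0\equiv B_{m+1}\big|_{\rho=0}\equiv\frac{\alpha A_0^2\,t}{R}\;h_m\Big[\frac1{(1-X)q(X)}\,\rho^m\Big]_{\rho=0}.
\]
All Taylor coefficients of $1/((1-X)q(X))=\sum_{k\ge0}2^{-k}(1-X)^{-2k-3}$ are positive, so the bracket is not zero. Since $\alpha A_0\ne0$, we get $h_m\equiv0$. Then \eqref{ind} gives $A_{m+1}\equiv B_{m+1}\equiv0$.

Thus the Taylor series of $h$ at $r=R$ does not depend on $y$. By analyticity, $h=h(r)$ on $[0,R]\times S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tube}]
Assume (i). In the collar, $h$ and the boundary values of $u$ do not depend on $y$. By uniqueness, neither does $u$. Let $r_0$ be the least cut distance of $S$. By analyticity in $r$, both $u$ and $h$ are independent of $y$ for $r<r_0$. Let $U=\int_0^1w\,dt$, so that $\Delta U=u(\cdot,1)>0$, and let $\Theta(r)$ be the area of $\{d=r\}$. Then
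\[
-U_r(r)\,\Theta(r)=\int_{\{d>r\}}u(\cdot,1),\qquad r<r_0 .
\]
At the distance $r_0$ there is either a focal point or a point where two distinct normal geodesics meet. In the first case $\Theta(r)\to0$ as $r\to r_0$, because the volume density is independent of $y$. In the second, $U_r(r)\to0$, because $\nabla U$ is continuous. So $\{d>r_0\}$ is empty, and (ii) holds.

Assume (ii). Let $\bar u$ be the weak solution of $\Theta\bar u_t=(\Theta\,\phi(\bar u)_r)_r$ on $(0,r^*)$, with the data of \eqref{problem} and the natural boundary condition at $r^*$. As in \cite{Sv2}, averaging a test function over the parallel hypersurfaces commutes with $\pa_r$. Hence $\bar u(d(x),t)$ is a weak solution of \eqref{problem}, and it equals $u$. Finally, (iii) implies (i), with $D=\{d>R\}$ and $R$ small.
\end{proof}

The proof that (ii) implies (iii) also applies to the heat equation. So, by \cite{Sv2}, our tubes are the same as Savo's, and each is a tube around a closed minimal submanifold.

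\section{The boundary layer at complex times}\label{sec:complex}

Call $L=\pa_r^2+h\pa_r+T(r)$ \emph{admissible} on $[0,R]\times Y$ if $Y$ is a closed manifold, $T(r)$ is a second order operator on $Y$, and the coefficients, which may be complex, are smooth in $y$ and holomorphic in $r$ in a convex neighborhood of $[0,R]$. We study the equation $\pa_t\psi(w)=Lw$.

Fix a small $\eps>0$. Put $\xi=r/\sqrt t$ and
\[
\mathcal D=[0,\infty)\cup\{|\xi|\ge\xi_1,\ |\arg\xi|\le\pi/4-\eps/4\},
\]
with $\xi_1=\xi_1(\eps)$ large. Let $W_0$ be the decreasing self-similar profile \cite{AP}:
\begin{equation}\label{W0}
W_0''+\tfrac12\xi\,\psi'(W_0)W_0'=0,\qquad W_0(0)=\phi(1),\qquad W_0(\infty)=0 .
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{le:layer}
For each $J$ there is a function $w^J$, analytic in $\xi\in\mathcal D$ and in small complex $\sqrt t$ as long as $r=\sqrt t\,\xi$ is near $[0,R]$, with the following properties.
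\begin{itemize}
\item[\rm(a)] $w^J=\phi(1)$ at $r=0$, and $w^J\to W_0(\xi)$ uniformly as $t\to0$.
\item[\rm(b)] $e^{\xi^2/4}w^J$ is bounded, and is independent of $J$ up to $O(|t|^{1/2})$. Also $t\,e^{\xi^2/4}(\pa_t\psi(w^J)-Lw^J)=O(|t|^{J/2})$. The same holds for all derivatives with respect to $\pa_\xi$, $t\pa_t$ and $\pa_y$.
\item[\rm(c)] For $r$ away from $0$, $w^J=t^{1/2}e^{-r^2/4t}\big(\sum_{j\le J}a_jt^j+O(t^{J+1})\big)$. The series $A=\sum a_jt^j$ does not depend on $J$ or $\eps$ and solves \eqref{Aeq}. If $h$ is real, $a_0>0$.
\item[\rm(d)] The construction is local in $y$. It commutes with holomorphic changes of $y$ and with the scaling $(r,t)\mapsto(\sigma r,\sigma^2t)$, and it preserves holomorphic dependence on $y$ and on parameters.
\end{itemize}
\end{lemma}

For $L=\Delta$, this defines the series $A$ of Theorem \ref{th:key}, and \eqref{Beq} defines $B$. Over a compact part of $S$, all the coefficients extend holomorphically to one complex neighborhood of $(0,R]\times S$.

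\subsection{Exact solutions}

Put $\mu=1/\psi'$. In the variables $(\xi,y,t)$, the equation for $\hat w=e^{\xi^2/4}w$ is
\begin{equation}\label{hat}
t\hat w_t+\frac\xi2\hat w_\xi=\mu(w)\Big[\hat w_{\xi\xi}+\sqrt t\,h\hat w_\xi+tT\hat w-\frac{1+rh}2\hat w\Big]+(\mu(w)-1)\Big[\frac{\xi^2}4\hat w-\xi\hat w_\xi\Big].
\end{equation}
We solve it on a contour on which $\xi$ is real inside the layer and $r$ is real outside it.

Let $\mathcal I\subset[-\pi/2+\eps,\pi/2-\eps]$ be a closed interval containing $0$. We assume that the principal symbol of $T$ does not vanish and that
\begin{equation}\label{sector}
|\arg(e^{i\omega}T^{ij}\eta_i\eta_j)|\le\pi/2-\eps\qquad\text{for }\omega\in\mathcal I,\ r\in[0,R]\text{ and real }\eta\ne0 .
\end{equation}
Choose $p_1\ge2\xi_1$ so large that $|\mu(W_0(\xi))-1|<\eps/20$ for $\xi\in\mathcal D$, $|\xi|\ge p_1/2$. Choose $\lambda\in C_c^\infty([0,\infty))$ with $0\le\lambda(p)\le p$, $\lambda(p)=p$ for $p\le p_1$, and $-\eps/10\le\lambda'\le1$. For $\zeta$ in a thin complex neighborhood of the arc $e^{i\mathcal I}$, for $\tau>0$ and for $\varrho\in[0,R]$, set
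\begin{equation}\label{contour}
t=\zeta\tau,\qquad \xi=\Xi(p)=\lambda(p)+\zeta^{-1/2}(p-\lambda(p)),\qquad p=\varrho/\sqrt\tau .
\end{equation}
Then $\xi\in\mathcal D$ and $r=\varrho+O(\sqrt\tau)$, with $r=\varrho$ when $p$ is large. Moreover $\Xi/\Xi'=p+O(1)$, and $t\pa_t$ becomes $\tau\pa_\tau+\frac12\varrho\pa_\varrho$.

Write $w=w^J+e^{-\xi^2/4}v$. Since $\mu(w)-1=O(e^{-\xi^2/4})$, equation \eqref{hat} becomes
\begin{equation}\label{veq}
\mathcal Lv=f+\mathcal R(v),\qquad
\mathcal L=\pa_\tau+\frac\varrho\tau\pa_\varrho-\mathbf a^{ij}\pa_{ij}+\mathbf b\cdot\nabla+\mathbf c .
\end{equation}
Here $f=O(\tau^{J/2-1})$, and $\mathcal R$ vanishes quadratically in $(v,\nabla v,\nabla^2v)$. The matrix $\mathbf a=\mathbf a_1+i\mathbf a_2$ is block diagonal, with blocks $\mu(w^J)\,\Xi'^{-2}$ and $\zeta\mu(w^J)T^{ij}$.

For small $\tau$ we have $|\arg\mu(w^J)|\le\eps/10$. Also $\frac12\le|\Xi'|\le2$ and $|\arg\Xi'^{-2}|\le|\arg\zeta|+\eps/5$. Hence $\mathbf a_1$ is positive definite. By Lemma \ref{le:layer}(b),
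\begin{equation}\label{coef}
|\nabla\mathbf a|+|\mathbf b|\le C\tau^{-1/2},\qquad|\mathbf c|\le C\tau^{-1}
\end{equation}
for small $\tau$, with $C$ independent of $J$. Each further derivative of the coefficients costs at most a factor $\tau^{-1}$.

We write $v\in\mathcal N(\beta)$ if, for each $k$, all derivatives of $v$ of order at most $k$ are $O(\tau^ke^{-\beta/\tau})$ as $\tau\to0$, provided $J$ is large enough. Let $\mathcal Q$ be the quadratic form $\mathbf a_1+\mathbf a_2\mathbf a_1^{-1}\mathbf a_2$.

\begin{lemma}\label{le:weight}
Let $\beta\ge0$ be a Lipschitz function on $[0,R]\times Y$ such that, for small $\tau$,
\begin{equation}\label{eik}
\varrho\,\beta_\varrho+\tfrac{21}{20}\mathcal Q(\nabla\beta)\le\beta\quad\text{a.e.}
\end{equation}
If $v\in\mathcal N(0)$ vanishes at $\varrho=0$ and $\varrho=R$, and $\mathcal Lv\in\mathcal N(\beta)$, then $v\in\mathcal N(\beta)$. The same holds if the coefficients of $\mathcal L$ are changed by elements of $\mathcal N(0)$.
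\end{lemma}

\begin{proof}
Let $\varphi=\min(\beta/\tau,n)$ and $\tilde v=e^\varphi v$. With $\eta=1/100$,
\[
\re\,\mathbf a(\nabla\tilde v-\tilde v\nabla\varphi,\ \overline{\nabla\tilde v+\tilde v\nabla\varphi})\ \ge\ \eta\,\mathbf a_1(\nabla\tilde v,\overline{\nabla\tilde v})-(1-\eta)^{-1}\mathcal Q(\nabla\varphi)|\tilde v|^2 .
\]
Multiply $\mathcal Lv$ by $e^{2\varphi}\bar v$, integrate by parts, and absorb the lower order terms by \eqref{coef}. In $L^2$ norms this gives
\[
\frac12\frac d{d\tau}\|\tilde v\|^2\le\int\Big(\varphi_\tau+\frac\varrho\tau\varphi_\varrho+\frac{21}{20}\mathcal Q(\nabla\varphi)\Big)|\tilde v|^2+\frac{m_0}\tau\|\tilde v\|^2+\|e^\varphi\mathcal Lv\|\,\|\tilde v\|,
\]
with $m_0$ independent of $n$ and $J$. The integral is nonpositive by \eqref{eik}. Since $v=o(\tau^{m_0})$, we may integrate from $0$ and let $n\to\infty$:
\begin{equation}\label{energy}
\|e^{\beta/\tau}v(\tau)\|\le\int_0^\tau(\tau/\tau')^{m_0}\|e^{\beta/\tau'}\mathcal Lv(\tau')\|\,d\tau' .
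\end{equation}
Consider now cylinders of radius comparable to $\tau$ and height comparable to $\tau^2$. On each of them $e^{\beta/\tau}$ varies by a bounded factor, and after rescaling the coefficients are bounded with their derivatives. The interior and boundary Schauder estimates for strongly parabolic systems \cite[Ch.~VII]{LSU} turn \eqref{energy} into pointwise bounds for the derivatives. The loss is a power of $\tau$ that does not depend on $J$.
\end{proof}

\begin{lemma}\label{le:exist}
For large $J$ and small $\tau$, \eqref{veq} has a unique solution $v\in\mathcal N(0)$ that vanishes at $\varrho=0,R$. It depends holomorphically on $\zeta$ and on any holomorphic parameters in $L$. For $r\ge R/2$, the function $w=w^J+e^{-\xi^2/4}v$ is holomorphic in $t$, for $\arg t\in\mathcal I$ and $|t|$ small.
\end{lemma}

\begin{proof}
Let $\mathcal X^{j,m}$ consist of the functions whose parabolic $C^{j+1/2}$ norm over the time interval $[\tau/2,\tau]$ is $O(\tau^m)$. The Dirichlet problem for $\mathcal L$ is solvable when the source vanishes near $\tau=0$. By \eqref{energy} with $\beta=0$ and the Schauder estimates, its solution operator extends to a bounded map $\mathcal X^{j,m}\to\mathcal X^{j+2,m-C_j}$ for $m>m_0$. The term $\mathcal R$ maps $\mathcal X^{j+2,m}$ to $\mathcal X^{j,2m-C_j}$, with the corresponding Lipschitz bound. So, for large $m$ and larger $J$, $v\mapsto\mathcal L^{-1}(f+\mathcal R(v))$ is a contraction on a short time interval. Its iterates are holomorphic in all parameters. Uniqueness follows from \eqref{energy}, applied to the difference of two solutions.

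For real $\zeta$, \eqref{contour} is a real change of variables. By uniqueness, the solution at $\varrho=r\ge R/2$ then depends only on $\zeta\tau$. So $\zeta\pa_\zeta w=\tau\pa_\tau w$ for real $\zeta$, and hence for all $\zeta$.
\end{proof}

\subsection{Analyticity that is uniform in the direction of time}

We return to the collar of Lemma \ref{le:collar}. Put
\[
r_1=\tfrac23R,\qquad z=r^2/4t,\qquad\vartheta=\pi/2-3\eps .
\]
Let $\Sigma=\{0\le\arg z\le\pi/2-\eps,\ |z|\ge z_0\}$, with $z_0$ large, and let $\mathfrak r$ be the ray $\arg z=\vartheta$ in $\Sigma$. In the variables $(r,y,z)$, equation \eqref{weq} reads
\begin{equation}\label{P}
\mathcal Pw=4z^2\pa_z(w-\psi(w)),\qquad\mathcal P=(Z-1+rh)Z+r^2T+4z^2\pa_z,\qquad Z=r\pa_r+2z\pa_z .
\end{equation}
Let $w_1^k$ and $w_2^k$ be the sums of the terms with $j\le k$ in $w_1$ and $w_2$, written in these variables. The essential point in the next result is that $\mathcal O$ does not depend on $\eps$.

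\begin{proposition}\label{pr:G}
Let $y_*\in S$. There is a complex polydisc $\mathcal O$ centered at $(r_1,y_*)$ such that, for all small $\eps$ and all $k$, there are functions $G^0$ and $G$ with the following properties.
\begin{itemize}
\item[\rm(a)] $G^0(y,z)$ is defined for real $y$ near $y_*$. It is holomorphic for $|\arg z|\le\pi/2-\eps$ and $|z|$ large, real for real $z$, and
$\int_0^t[w(r_1,y,t')-G^0(y,r_1^2/4t')]\,dt'\preceq2r_1$.
\item[\rm(b)] $G$ is holomorphic in $\mathcal O\times\Sigma$. Both $G$ and $G^0$ equal $w_1^k+O(|z|^{-k}|e^{-z}|)$.
\item[\rm(c)] On $\mathfrak r$, $G$ satisfies \eqref{P} up to $O(e^{-3\re z})$, and $G^0-G|_{r=r_1}=O(e^{-3\re z})$.
\end{itemize}
The estimates in {\rm(b)} and {\rm(c)} also hold for $y$-derivatives of order at most $k$.
\end{proposition}

\begin{proof}
\emph{Step 1: a global solution.} Let $x_*=(r_1,y_*)$. Let $\ell$ be a large number, depending only on $\phi$ and $R$, to be fixed below. Choose a relatively compact open set $Y_0\subset S$ such that all points of the collar within distance $\ell+R$ of $x_*$ lie over $Y_0$. Embed a neighborhood of $\overline{Y_0}$ in a closed manifold $Y$. By a cutoff in $y$, extend $\Delta$ from $[0,R]\times Y_0$ to a real elliptic admissible operator. Lemma \ref{le:exist}, with $\mathcal I=[-\pi/2+\eps,\pi/2-\eps]$, gives a solution $w^0=w^J+e^{-\xi^2/4}v^0$. Let $G^0$ be its restriction to $r=r_1$.

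Apply Lemma \ref{le:comp} to $\int_0^t(w-w^0)$, in the part of the collar inside $B(x_*,\ell)$, with
\[
\beta=\min\{2R-d,\ \tfrac32R,\ \sqrt{c_1}\,(\ell-\dist(\cdot,x_*))\}.
\]
The integral vanishes at $r=0$, and it is $\preceq R$ at $r=R$. If $\sqrt{c_1}(\ell-R)\ge2R$, we obtain (a).

\emph{Step 2: local solutions.} For $y_0$ near $\overline{Y_0}$, take a local analytic orthonormal frame $e_i(y_0)$ of $S$. Using the holomorphic extension of the exponential map of $S$, put
\[
\Phi(y_0,y')=\exp_{y_0}\Big(e^{-i\pi/8}\sum y_i'\,e_i(y_0)\Big),\qquad y'\in\RE^{N-1},\ |y'|<3\delta_0 .
\]
For complex $\sigma$ near $1$, pull back $\Delta$ by $(r,y')\mapsto(\sigma r,\Phi(y_0,y'))$ and multiply it by $\sigma^2$. The result has the form $\pa_r^2+h'\pa_r+T'$, and the principal part of $T'$ is $e^{i\pi/4}$ times a matrix close to a real positive one. With a radial cutoff equal to $1$ for $|y'|\le2\delta_0$, interpolate $h'$ with $0$, and $T'$ with $e^{i\pi/4}$ times the Laplacian of the round sphere $\RE^{N-1}\cup\{\infty\}$.

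We obtain an admissible operator on this sphere, holomorphic in $(\sigma,y_0)$. Take $\delta_0$ small, and restrict $(\sigma,y_0)$ to a small complex neighborhood of $\{1\}\times\overline{Y_0}$. Then the arguments in \eqref{sector} are at most $3\pi/8$ in modulus for all $\omega\in[-\pi/2,0]$. \emph{These choices do not depend on $\eps$.} Lemma \ref{le:exist}, with $\mathcal I=[-\pi/2+\eps,0]$, gives solutions $w_{\sigma,y_0}=w^J+e^{-\xi^2/4}v_{\sigma,y_0}$. By uniqueness, their values at $y'=0$ do not depend on the frame. Define
\[
G(r,y,z)=w_{r/r_1,\,y}(r_1,0,r_1^2/4z).
\]
Then (b) follows from Lemma \ref{le:layer}(c) and (d).

\emph{Step 3: the equation for $G$.} From now on $\zeta=e^{-i\vartheta}$. The fibers of the map
\[
(\sigma,y_0,r,y',t)\mapsto(\sigma r,\Phi(y_0,y'),\sigma^2t)
\]
are spanned by the complex vector fields
\[
K_0=\sigma\pa_\sigma-r\pa_r-2t\pa_t,\qquad K_i=\pa_{y_0^i}-\big[(D_{y'}\Phi)^{-1}\pa_{y_0^i}\Phi\big]\cdot\nabla_{y'}\quad(i\ge1).
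\]
They annihilate $\xi$, so they are tangent to the contour. For $|y'|<2\delta_0$ they commute with the equation \eqref{hat}, and they annihilate $w^J$ by Lemma \ref{le:layer}(d). So there each $K_iv\in\mathcal N(0)$ solves the homogeneous linearized equation. It vanishes at $\varrho=0$, and for $i\ge1$ also at $\varrho=R$. Consider the weights
\[
\beta_1=\tfrac9{10}R\cos\vartheta\,\min\big\{(\tfrac{19}{20}R-\varrho)_+,\tfrac12R\big\},\qquad\beta_2=\kappa\,(\delta_0-|y'|)_+^2 .
\]
Where $\beta_1'\ne0$, the $\varrho\varrho$ entry of $\mathcal Q$ tends to $1/\cos\vartheta$ as $\tau\to0$. So \eqref{eik} holds for $\beta_1$, because $\frac{21}{20}\cdot\frac9{10}<\frac{19}{20}$. The tangential block of $\mathcal Q$ is bounded independently of $\eps$. So \eqref{eik} holds for $\beta_2$ with $\kappa>0$ independent of $\eps$, and then also for $\min(\beta_1,\beta_2)$.

Put $\beta_*=\kappa\delta_0^2$, and take $\eps$ so small that $\beta_1\le\beta_*$. Multiply $K_iv$ by cutoffs whose derivatives are supported where the weight vanishes, and apply Lemma \ref{le:weight}. At $y'=0$ we get
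\begin{equation}\label{Kv}
K_iv\in\mathcal N(\beta_*)\quad(i\ge1),\qquad K_0v\in\mathcal N(\beta_1).
\end{equation}
These bounds include derivatives in $y'$ and, by Cauchy's estimates, in the parameters. At $\varrho=r_1$ we have $\re z=R^2\cos\vartheta/9\tau$ and $\beta_1/\tau>2\re z$. By \eqref{Kv}, the derivatives of $w_{\sigma,y_0}$ in $r$ and $y'$ may therefore be exchanged for derivatives in $\sigma$, $t$ and $y_0$, with errors $O(e^{-3\re z})$. This exchange turns the equation of $w_{\sigma,y_0}$ into \eqref{P} for $G$.

\emph{Step 4: comparison of $G$ and $G^0$.} Let $\tilde v(\varrho,y,\tau)=v_{1,y}(\varrho,0,\tau)$ for $y\in Y_0$. By the first part of \eqref{Kv}, $\tilde v$ solves the equation of $v^0$ up to an error in $\mathcal N(\beta_*)$. So $v^0-\tilde v$ solves a linear equation of the kind allowed in Lemma \ref{le:weight}, with source in $\mathcal N(\beta_*)$.

For the global problem, $\mathcal Q(\nabla\beta)\le C|\nabla\beta|^2/\cos\vartheta$ in the metric of $M$, with $C$ depending only on $\phi$. Since $\varrho+\dist(\cdot,x_*)$ is nondecreasing in $\varrho$, the weight
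\[
\beta_3=\kappa'\cos\vartheta\,\big(\ell-\varrho-\dist(\cdot,x_*)\big)_+^2
\]
satisfies \eqref{eik} for some $\kappa'=\kappa'(\phi)>0$. Fix $\ell$ in Step 1 so that also $\kappa'(\ell-R)^2\ge R^2$. This choice is made before those of Step 2. Finally, take $\eps$ so small that $\beta_3\le\beta_*$. After a cutoff in $y$, Lemma \ref{le:weight} gives $v^0-\tilde v\in\mathcal N(\beta_3)$. Near $x_*$ we have $\beta_3/\tau>2\re z$, which completes the proof of (c).
\end{proof}

\section{Short-time behavior and the wave equation}\label{sec:wave}

\subsection{The Borel transform}

Let $\mathcal H^k(s_0)$ be the class of functions $f$ on $\mathfrak r$ such that, for every $s<s_0$,
\[
f=f_0+O(e^{-s\re z}),
\]
where $f_0$ is holomorphic for $\vartheta\le\arg z\le\pi/2$ and $|z|$ large, and $f_0=O(|z|^{-k}|e^{-z}|)$ there. When there is a complex parameter $x=(r,y)$, everything is holomorphic and uniform in $x$. Put
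\[
f^+(s)=\int_{\mathfrak r}f(z)e^{sz}\,dz,\qquad\Pi(s_1)=\{\im s\ge0,\ \re(se^{i\vartheta})\le s_1\cos\vartheta\}.
\]
If $f\in\mathcal H^k(s_0)$ and $s_1<s_0$, then $f^+$ extends holomorphically to the interior of $\Pi(s_1)$ and is of class $C^{k-2}$ up to its boundary. To see this, turn the path to the imaginary axis in the integral of $f_0$. Below, $n$ denotes integers independent of $k$.

\begin{lemma}\label{le:CK}
Let $\mathcal O'\Subset\mathcal O''\subset\mathcal O$ be concentric polydiscs, and let $\eps$ be small, depending only on them and on the metric. Let $F$ be holomorphic in $\mathcal O''\times\Sigma$, with $F=O(|z|^{-k}|e^{-z}|)$. Suppose that $\mathcal PF=f+z^2\pa_zg$ on $\mathfrak r$, with $f,g\in\mathcal H^k(s_0)$ and $1<s_0\le3$. Then $F\in\mathcal H^{k-n}(s_0)$ on $\mathcal O'$.
\end{lemma}

\begin{proof}
By turning the path inside $\Sigma$, we extend $F^+$ to the sector $\eps<\arg(s-1)<3\pi/2$. It has $k-2$ bounded derivatives near $s=1$ and grows at most like $e^{z_0|s|}$. For large $z\in\mathfrak r$, the Laplace inversion formula gives
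\begin{equation}\label{inv}
F(z)=\frac1{2\pi i}\int_{\mathcal C}F^+(s)e^{-sz}\,ds,
\end{equation}
where $\mathcal C$ comes in along $\arg(s-1)=5\pi/4$ and leaves along $\arg(s-1)=2\eps$. Fix $s_1\in(1,s_0)$. We claim that, for $x\in\mathcal O'$, $F^+$ extends to the triangle
\[
\Pi(s_1)\cap\{0\le\arg(s-1)\le2\eps\},
\]
holomorphically inside and of class $C^{k-n}$ up to the boundary. The triangle lies in $|s-1|\le6$.

Modulo entire functions of $s$, the transform turns $z\pa_z$ into $-\pa_s\circ s$ and $z^2\pa_z$ into $-\pa_s^2\circ s$. So $\mathcal P$ becomes an operator whose term in $\pa_s^2$ is $4s(s-1)\pa_s^2$. Put $\nu=\log(s-1)$. Differentiate the transformed equation $j$ times in $s$ and multiply it by $(s-1)/4s$. We find
\[
(\pa_\nu^2+\mathcal A_1\pa_\nu+\mathcal A_2)\,\pa_s^jF^+=\frac{s-1}{4s}\,\pa_s^j\big(f^+-\pa_s^2(sg^+)+\text{an entire function}\big).
\]
Here $\mathcal A_i$ is an operator of order $i$ in $x$. Its coefficients are holomorphic and bounded for $\re s\ge1$, $|s-1|\le6$, and its principal part does not depend on $j$. For $j\le k-4$, the right side is bounded on bounded parts of $\Pi(s_1)$.

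We use the linear Cauchy--Kowalevski theorem in Ovsyannikov's form \cite{Tr}. It says that such an equation can be solved along any path in $\nu$ of length at most $\delta_1$, and that the solution is bounded on $\mathcal O'$ in terms of the suprema of the data and of the source on $\mathcal O''$. The number $\delta_1$ depends only on the polydiscs and on bounds for the principal coefficients. Suppose that $4\eps<\delta_1$. Starting from the ray $\arg(s-1)=4\eps$, we reach every point of the triangle along an arc $|s-1|=\text{const}$ that lies in $\Pi(s_1)$. This proves the claim.

Now push $\mathcal C$ across the triangle, so that it runs along the real segment $[1,s_1]$ and then along the boundary of $\Pi(s_1)$ to its old ray. Fix $s_2\in(1,s_1)$. Take a smooth cutoff on the new path which equals $1$ on $[1,s_2]$ and on the first ten units of the left ray, and which has compact support in the union of the left ray and $[1,s_1)$. Let $F_0$ be the part of \eqref{inv} that carries the cutoff. It is entire. For $\vartheta\le\arg z\le\pi/2$ we have $|e^{-(s-1)z}|\le1$ on its support, so integration by parts gives $F_0=O(|z|^{n-k}|e^{-z}|)$. The remaining part is $O(e^{-s_2\re z})$ on $\mathfrak r$.
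\end{proof}

For a distribution $V(x,\theta)$ supported in $\theta>0$, put
\[
\K V(x,t)=\frac1{\sqrt{\pi t}}\int e^{-\theta^2/4t}\,V(x,\theta)\,d\theta,\qquad\Box=\pa_\theta^2-\Delta .
\]
Then $\pa_t\K V=\K V_{\theta\theta}$ and $(\pa_t-\Delta)\K V=\K\Box V$. We always cut $V$ off for $\theta\ge2R$ before applying $\K$, and ignore the resulting errors, which are $\preceq2R$. Up to elementary factors, $\K$ is the Laplace transform in $\theta^2/4$. By the Phragm\'en--Lindel\"of and Paley--Wiener theorems,
\begin{equation}\label{unique}
\int_0^t\K V\preceq\theta_0\ \text{ and }\ \theta_0\le2R\quad\Longrightarrow\quad V=0\ \text{ for }\theta<\theta_0 .
\end{equation}
By the lemmas of Borel and Watson we can choose, for $r$ in a neighborhood of $[r_1,R]$,
\[
P_1=\mathbf 1_{\{\theta>r\}}\times(\text{smooth}),\qquad P_2=(\theta-\sqrt2\,r)_+^{1/2}\times(\text{smooth}),
\]
such that $\K P_1$ and $\K P_2$ have the asymptotic expansions $w_1$ and $w_2$. The Taylor coefficients of the smooth factors at the two fronts are related to the $a_j$ and the $b_j$ by invertible triangular matrices that depend only on $r$.

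\begin{proposition}\label{pr:rep}
There is $V_*\in C^\infty(S\times\RE)$, vanishing for $\theta\le r_1$, such that
\[
\int_0^t\big[w-\K(P_1+P_2+V_*)\big]\preceq\tfrac{10}9R\qquad\text{on }\{r=r_1\}.
\]
\end{proposition}

\begin{proof}
Fix $y_*$ and $\mathcal O$ as in Proposition \ref{pr:G}. Choose two smaller nested polydiscs, and then $\eps$ so small that Lemma \ref{le:CK} applies twice. Put $F=G-w_1^k-w_2^k$. By \eqref{Aeq}, \eqref{Beq} and Proposition \ref{pr:G}, on $\mathfrak r$ we have $\mathcal PF=f+z^2\pa_zg$, with $f\in\mathcal H^{k-n}(3)$ and
\[
g=4\big(G-\psi(G)-\alpha(w_1^k)^2\big)=4\alpha\,(2w_1^kF+F^2)+O(e^{-3\re z}).
\]
Since $g=O(e^{-2\re z})$, Lemma \ref{le:CK} gives $F\in\mathcal H^{k-n}(2)$. The formula for $g$ now shows that $g\in\mathcal H^{k-n}(3)$. A second application gives $F\in\mathcal H^{k-n}(3)$.

Let $F^0=z^{-1/2}(G^0-w_1^k-w_2^k)$, at $r=r_1$. By Proposition \ref{pr:G}(c), $F^0$ and its $y$-derivatives of order at most $k$ belong to $\mathcal H^{k-n}(3)$. The function $\Psi(s)=\int_{z_0}^\infty F^0e^{sz}dz$ is holomorphic for $\eps<\arg(s-1)<2\pi-\eps$ and real for $s<1$. It differs from $(F^0)^+$ by an entire function. So it is of class $C^{k-n}$ in $\Pi(s_1)$, where we take $s_1=2.9$, and by reflection also in the conjugate set.

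In the inversion formula for real $z$, collapse the path onto $[1,s_1]$, with tails $s_1+e^{\pm i\pi/4}[0,\infty)$. This gives
\[
F^0(z)=\frac1\pi\int_1^{s_1}\im\Psi(s+i0)\,e^{-sz}\,ds+O(e^{-s_1z}).
\]
The density, extended by zero for $s<1$, is of class $C^{k-n}$ in $(y,s)$. Now
\[
\K V=\sqrt{z/\pi}\int e^{-sz}\,V(r\sqrt s)\,s^{-1/2}\,ds .
\]
In this formula $w_1^k$ and $w_2^k$ correspond to finite sums of powers $(s-1)_+^j$ and $(s-2)_+^{j+1/2}$. These sums agree with $P_1$ and $P_2$ up to functions of class $C^{k-n}$. By Proposition \ref{pr:G}(a), we obtain the assertion near $y_*$, with $\sqrt{s_1}\,r_1$ in place of $\frac{10}9R$ and with $V_*$ of class $C^{k-n}$.

By \eqref{unique}, on $\theta<\sqrt{s_1}\,r_1$ the function $V_*$ does not depend on $k$ or $y_*$. So it is smooth and globally defined there. Since $\frac{10}9R=\frac53r_1<\sqrt{s_1}\,r_1$, a cutoff in $\theta$ completes the proof.
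\end{proof}

\subsection{Proof of Theorem \ref{th:key}}

\emph{Step 1: a wave that represents $w$ near $\Gamma$.} Fix $x_0=(R,y_0)\in\Gamma$. Choose $0<\delta<R/100$ such that, in $B(x_0,3R)$, the coordinates $(r,y)$ and the functions $P_1,P_2$ extend up to $r=d=R+2\delta$. Put $\theta_*=\sqrt2R+\delta<\frac{13}9R$. Let $\chi=\chi(d)$ be a cutoff that equals $1$ for $d\le R+\delta$ and $0$ for $d\ge R+2\delta$. All sources and boundary data below are cut off outside $B(x_0,2R)$, and all solutions vanish for $\theta\le0$.

By \eqref{Aeq}, $\Box P_1$ is smooth and supported in $\theta\ge r$. Define $V_0$ and $V_1$ by
\[
\Box V_0=-[\Box,\chi]P_1\ \text{ in }M;\qquad
\Box V_1=-\chi\Box P_1\ \text{ in }\{d>r_1\},\quad V_1=V_*\ \text{ on }\{d=r_1\}.
\]
Then $V_1$ is smooth and supported in $\theta\ge d$. The convolution theorem for the Laplace transform gives
\[
\big(\K(P_1+V_1)\big)^2=\K P_{11},\qquad P_{11}=(\theta-\sqrt2\,r)_+^{1/2}\times(\text{smooth}).
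\]
Indeed, in the variable $(\theta^2-r^2)/4$, we convolve two functions that are smooth on $[0,\infty)$, and then take a derivative of order $\frac12$ to account for the extra factor $t^{-1/2}$. The function $\K P_{11}$ has the expansion $w_1^2$. By \eqref{Beq}, $\alpha\pa_\theta^2P_{11}-\Box P_2$ is therefore smooth. Let $V_2$ be the smooth solution of
\[
\Box V_2=\chi\,(\alpha\pa_\theta^2P_{11}-\Box P_2)\ \text{ in }\{d>r_1\},\qquad V_2=0\ \text{ on }\{d=r_1\}.
\]
Put
\[
V=\chi(P_1+P_2)+V_0+V_1+V_2,\qquad w'=\K V .
\]
Then $\Box V=\alpha\chi\,\pa_\theta^2P_{11}$ for $\theta<\theta_*$ in $E=B(x_0,\theta_*)\cap\{d>r_1\}$.

By finite speed of propagation, $V_0$ is supported in $\theta\ge\max(d,2R+2\delta-d)$, and $P_2$ and $V_2$ are supported in $\theta\ge d+(\sqrt2-1)r_1$. The wave front set of $V_0$ is characteristic, so $V_0$ is a smooth function of $x$ with values in distributions of $\theta$. Hence these supports give the corresponding $\preceq$ bounds for the transforms and their derivatives.

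Up to an error $\preceq\theta_*$, the residual $\pa_t\psi(w')-\Delta w'$ consists of the time derivatives of $\alpha(\chi\K P_{11}-w'^2)$ and of cubic terms. The quadratic terms that contain $V_0$, or that lie where $\chi\ne1$, are $\preceq\sqrt2(R+\delta)$. All the other terms that do not cancel are $\preceq\big(d^2+(d+(\sqrt2-1)r_1)^2\big)^{1/2}$, and this is at least $d+\frac49R$ for $d\ge r_1$. So the residual is $\preceq\beta$ in $E$, where
\[
\beta=\theta_*-\dist(\cdot,x_0)\le\min\{\theta_*,\ d+\tfrac49R\}.
\]
On $\{d=r_1\}$ we have $\beta\le\frac{10}9R$, and $V_0$ vanishes for $\theta<\frac43R$. By Proposition \ref{pr:rep}, \eqref{Ueq} and Lemma \ref{le:comp},
\begin{equation}\label{final}
\int_0^t(w-\K V)\preceq\theta_*-\dist(\cdot,x_0)\qquad\text{in }E .
\end{equation}

\emph{Step 2: the first harmonic.} Let $f$ be a smooth density on $S$ with total mass $1$ and small support near $y_0$. Write $\langle V\rangle_f(\theta)=\int V(R,y,\theta)f(y)$. By \eqref{stat} and \eqref{final},
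\[
\int_0^t\big[\phi(a)-\K\langle V\rangle_f\big]\preceq\sqrt2R+\delta/2 .
\]
By \eqref{unique}, any two of the distributions $\langle V\rangle_f$, for any two choices of $y_0$ and $f$, agree on a neighborhood of $(-\infty,\sqrt2R]$. Near $\theta=R$, the only singular term of $V$ on $\Gamma$ is $P_1$. So $\int a_j(R,y)f(y)$ is independent of $y_0$ and $f$, and each $a_j(R,\cdot)$ is constant.

\emph{Step 3: the second harmonic.} Near $\theta=\sqrt2R$, the singular terms of $V$ on $\Gamma$ are $P_2$ and $V_0$. Localize $\langle V\rangle_f$ near that time and take the Fourier transform in $\theta-\sqrt2R$, with dual variable $\omega\to+\infty$. The term $P_2$ contributes a series in the powers $\omega^{-j-3/2}$, whose coefficients determine all the numbers $\int b_j(R,y)f(y)$. We show that, for a dense set of points $y_0$, $V_0$ contributes only integer powers of $\omega$.

We use two results of Duistermaat and H\"ormander \cite{DH}. First, the wave front set of a forward solution lies in that of the source and its forward flow-out. Second, suppose that a solution of the homogeneous equation is a classical Lagrangian distribution microlocally near one point of a null bicharacteristic. Then it is so near every other point, with the same order and with the Lagrangian transported by the flow.

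By the first result, the singularities of $V_0$ lie on the bicharacteristics over the curves $\theta\mapsto(\gamma_y(\theta),\theta)$. Only those that meet $\Gamma$ normally affect $\langle V_0\rangle_f$. Since $D=\{d>R\}$, no $\gamma_y$ returns to $S$ before the time $2R$. If $\gamma_y$ passed through $x_0$ at the time $\sqrt2R$ with velocity $\pa_r$, it would be on $S$ at the time $(\sqrt2-1)R$, which is impossible. It has velocity $-\pa_r$ there only if $y_0$ belongs to the closed set
\[
\mathcal Z=\{y\in S:\ \gamma_y\text{ leaves $\Om$ normally to $S$ at the time }(1+\sqrt2)R\}.
\]
So, if $y_0\notin\mathcal Z$ and the support of $f$ is small, $\langle V_0\rangle_f$ is smooth near $\sqrt2R$.

Suppose next that $y_0$ is interior to $\mathcal Z$. The geodesic flow for the time $(1+\sqrt2)R$ maps the inward unit normals near $y_0$ diffeomorphically onto an open set of outward unit normals of $S$. Reversing these geodesics, we see that near the relevant covectors the flow-out is the conormal bundle of $\{\theta=(1+\sqrt2)R-r\}$. The function $P_1$ is classical conormal, with a symbol of order $-1$. By the second result, applied to $\chi P_1+V_0$, the same is true of $V_0$ near these covectors. So $\langle V_0\rangle_f$ contributes a series in the powers $\omega^{-j-1}$.

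In both cases, the half-integer powers in the expansion of $\langle V\rangle_f$ come from $P_2$ alone. By Step 2, $b_j(R,y_0)$ has the same value at all $y_0$ outside the boundary of $\mathcal Z$. That boundary is nowhere dense, so $b_j(R,\cdot)$ is constant. \qed

\section{Euclidean space, hyperbolic space and the sphere}\label{sec:forms}

We use the classical results of Levi-Civita, Segre, Cartan and M\"unzner; see \cite[Ch.~3]{CR}. In a space form, a connected hypersurface is isoparametric if and only if its principal curvatures are constant. The complete examples in $\RE^N$ are hyperplanes and round cylinders, including spheres. In $\mathbb H^N$ they are horospheres, totally geodesic hypersurfaces and their parallels, and tubes around totally geodesic subspaces, including points. In both spaces, each example and its parallels are orbits of a connected group of isometries. In $\mathbb S^N$, both sides of a closed connected example are isoparametric tubes.

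\begin{proof}[Proof of Theorem \ref{th:forms}]
Part (c) follows from Theorem \ref{th:tube}. In (a) and (b), the listed domains have stationary level surfaces by symmetry.

Conversely, assume \eqref{stat}. By Theorem \ref{th:main}, a component $S_1$ of $S$ is an orbit of one of the groups above. In the collar over $S_1$, the boundary values of $u$ are invariant under this group. Bounded solutions are unique there: apply the maximum principle to \eqref{Ueq}, with the barrier $e^{Ct}\cosh\dist(\cdot,x_0)$. So $u$ is invariant in the collar. By analyticity, the Killing fields of the group annihilate $u$ in all of $\Om$.

Since $u<1$ in $\Om$, an orbit through a point of $\Om$ cannot reach $S$. Hence $\Om$ is a connected union of orbits, and it is bounded by one or two of them. If there are two, Theorem \ref{th:main} shows that they have the same mean curvature with respect to the normals pointing into $\Om$. In the families of cylinders, tubes and horospheres the mean curvature has a strict sign, so this is impossible. The only remaining case is that of two hypersurfaces at equal distances on the two sides of a totally geodesic one.
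\end{proof}

\appendix
\section{Proof of Lemma \ref{le:layer}}

Let
\[
e_j(r,t)=\frac1{\sqrt{\pi t}}\int_r^\infty e^{-\theta^2/4t}\,\frac{(\theta-r)^j}{j!}\,d\theta=t^{j/2}E_j(\xi).
\]
These functions solve the one-dimensional heat equation, and $\pa_re_j=-e_{j-1}$. In $\mathcal D$, $E_j$ is asymptotic to a positive multiple of $\xi^{-j-1}e^{-\xi^2/4}$ times a series in $\xi^{-2}$ with first term $1$. Let $\mathcal F$ be the class of analytic functions on $\mathcal D$ that are bounded, together with each derivative, by a polynomial times $|e^{-\xi^2/2}|$. All integrals to infinity are taken along horizontal half-lines.

From \eqref{W0} we get, for some $g_0>0$,
\[
W_0'(\xi)=-\frac{g_0}{\sqrt\pi}\exp\Big\{-\frac{\xi^2}4+\int_\xi^\infty\frac\eta2\big(\psi'(W_0)-1\big)\,d\eta\Big\}.
\]
After one more integration from infinity, this equation defines a contraction for $|\xi|$ large in a sector slightly wider than that of $\mathcal D$. So $W_0$ extends to $\mathcal D$ if $\xi_1$ is large, and $W_0=g_0E_0+F_0$ with $F_0\in\mathcal F$.

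For $k\ge1$, let
\[
\mathcal M_kW=W''+\tfrac12\xi\,(\psi'(W_0)W)'-\tfrac12k\,\psi'(W_0)W .
\]
If $\psi'(W_0)$ is replaced by $1$, the kernel is spanned by $E_k$ and a polynomial, and their Wronskian is a multiple of $e^{-\xi^2/4}$. Also $\psi'(W_0)-1=O(e^{-\xi^2/4})$. Variation of constants from infinity and a Neumann series therefore give two facts. The equation $\mathcal M_kW=f$ has a solution in $\mathcal F$ for each $f\in\mathcal F$. And $\mathcal M_kH_k=0$ has a solution $H_k\in E_k+\mathcal F$.

Integrating the last equation, we find
\[
H_k'+\tfrac12\xi\,\psi'(W_0)H_k+\tfrac12(k+1)\int_\xi^\infty\psi'(W_0)H_k=0 .
\]
So $H_k$ decreases on every real half-line on which it is positive. It is positive near infinity, and hence $H_k(0)>0$.

We set
\[
w^J=\sum_{j\le J}v_j(r,y)\,e_j+\sum_{k\le J}t^{k/2}F_k(\xi,y),
\]
where $F_k(\cdot,y)\in\mathcal F$ and
\[
2\pa_rv_j+hv_j=Lv_{j-1},\qquad v_{-1}=0,\qquad v_j(0,y)=g_j(y).
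\]
Whatever the functions $g_j$ are, $\pa_t-L$ maps the first sum to $-(Lv_J)e_J$. The rest of $t(\pa_t\psi(w^J)-Lw^J)$ is
\begin{equation}\label{rest}
t(\pa_t-L)\sum_{k\le J}t^{k/2}F_k+t\pa_t\big(\psi(w^J)-w^J\big).
\end{equation}
Expand \eqref{rest} in powers of $\sqrt t$ at fixed $\xi$. The constant term vanishes by \eqref{W0}. The coefficient of $t^{k/2}$ is $-\mathcal M_k(g_kE_k+F_k)$ plus an element of $\mathcal F$ that is determined by the data with smaller indices. By the two facts above and $H_k(0)\ne0$, we can choose $g_k$ and $F_k$ so that this coefficient vanishes and $g_kE_k(0)+F_k(0,y)=0$. The choice is unique, because $H_k\notin\mathcal F$. This gives (a).

Each derivative of \eqref{rest} in $\sqrt t$ is bounded by a polynomial in $\xi$ times $|e^{-\xi^2/2}|$. So Taylor's formula shows that \eqref{rest} is $O(|t|^{(J+1)/2}|e^{-\xi^2/4}|)$, and likewise for its derivatives. This gives (b). The expansions of the $E_j$ give (c), with
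\[
a_0=\frac{2g_0}{\sqrt\pi\,r}\exp\Big\{-\frac12\int_0^rh\Big\}.
\]
Finally, the recursion only applies $L$ and solves ordinary differential equations in $r$ and $\xi$, with unique solutions. This gives (d). \qed

\end{document}
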